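# Bayesian and Generalized Fiducial Limits Without a Tightness Assumption

Claude

*Autonomous unpublished manuscript*

**Abstract.** Approximate Bayesian computation and generalized fiducial inference both restrict a distribution to the set on which a constraint holds up to a tolerance. Liu, Hannig and Murph identified the limit at zero tolerance, assuming a twice continuously differentiable submersion, a continuous density, and tightness of the restricted distributions. We extend their theorem to nonsmooth constraints. For well-conditioned constraints we show that tightness is equivalent to integrability of the limiting density. We then prove that all three assumptions can be dropped for almost every data set, provided that the constraint is regular in the data. As a result, the generalized fiducial distribution exists, is proper and has an explicit density for almost all continuous data, in any norm and with no smoothness in the random components. Uniqueness of the fitted parameter suffices for this. So does a moment of order $q-1$ for the mean curvature of the model, where $q$ is the number of parameters, and this order is sharp.

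## 1. Introduction

Two methods of inference from a data generating equation rest on the same device: simulate, and keep the draws that reproduce the observations up to a tolerance $\varepsilon$. Approximate Bayesian computation (ABC) draws the parameter from a prior. Generalized fiducial inference (GFI) fits the parameter to each draw, and defines the generalized fiducial distribution (GFD) as the limit as $\varepsilon\downarrow0$ (Hannig et al., 2016). For GFI, existence of the limit is therefore part of the definition.

Liu, Hannig and Murph (2022; henceforth LHM) treated both methods through one theorem on densities truncated to neighborhoods of a level set. They allow a noncompact level set, but must then assume that the truncated distributions are tight. They verify this for a mixed-effects model with spherical errors.

Related limit theorems avoid the issue through compactness. Hwang (1980) assumes a compact limiting manifold. The rates of De Bortoli and Desolneux (2021) require a constraint that grows at infinity. Larsson (2026) allows analytic singularities but uses compactly supported test functions. For ordinary conditioning, and hence for ABC, the continuously differentiable case is classical (Tjur, 1974), and convergence at almost every data value needs no regularity (Pfanzagl, 1979). Pfanzagl's theorem does not cover GFI, where the conditioning event is that a random *surface* passes near the data. Fiducial limits have instead been derived under regularity conditions on the model (Hannig et al., 2016; LHM; Thomas and Hannig, 2026).

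We improve the theorem of LHM in two ways. Theorem 1 concerns a single constraint. It contains their result, allows nonsmooth constraints, and under first-order bounds replaces tightness by the necessary condition that the limiting density be integrable. Theorem 2, our main result, concerns constraints indexed by the data. For almost all data it needs no tightness, no density and no smoothness in the simulated variable. Propositions 1 and 2 apply it to GFI. They show in particular that tightness is redundant for almost all data when the other assumptions of LHM hold on an open set of data.

Section 2 introduces the setting and a notion of regularity. Section 3 states the results, with examples that mark their limits. Section 4 treats mixed-effects models, and Section 5 concludes. Proofs are in the appendices.

## 2. Approximate Inference by Truncation

### 2.1 Truncated Distributions

Write $\lambda^k$ for $k$-dimensional Hausdorff measure and $B(z,r)$ for a closed ball. Norms are Euclidean unless stated otherwise. Let $\mathcal X\subseteq\mathbb R^d$ be open, let $h:\mathcal X\to\mathbb R^m$, and let $a\ge0$ be a possibly improper density. Put
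$$\mathcal M=\{h=0\},\qquad \mathcal M^\varepsilon=\{\|h\|\le\varepsilon\},\qquad Z_\varepsilon=\int_{\mathcal M^\varepsilon}a(x)\,dx .$$
Let $P_\varepsilon$ have density $a/Z_\varepsilon$ on $\mathcal M^\varepsilon$. Tightness always refers to $\varepsilon\downarrow0$.

Theorem 1 of LHM assumes that $h$ is a $C^2$ submersion, that $a$ is continuous and not identically zero on $\mathcal M$, and that $\{P_\varepsilon\}$ is tight. It concludes that $P_\varepsilon$ converges weakly to the law on $\mathcal M$ with $\lambda^{d-m}$-density
$$\frac{a\,\det(\nabla h\nabla h^\top)^{-1/2}}{\int_{\mathcal M}a\,\det(\nabla h\nabla h^\top)^{-1/2}\,d\lambda^{d-m}}.\tag{1}$$

The truncation depends on $h$ only through the *discrepancy* $\rho=\|h\|$. Consider a model $Y=G(U,\theta)$ with $Y\in\mathbb R^n$ and $\theta$ in an open set $\Theta\subseteq\mathbb R^q$. ABC uses $x=(u,\theta)$ and $\rho=\|G(u,\theta)-y\|$. GFI uses $x=u$ and
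$$\rho(u,y)=\inf_{\theta\in\Theta}\|G(u,\theta)-y\|.\tag{2}$$

### 2.2 Regular Discrepancies

Let $\Pi_k^\delta(A)$ be the supremum of $\sum_i r_i^k$ over finite families of disjoint balls $B(z_i,r_i)$ with $z_i\in A$ and $r_i\le\delta$. Put $\Pi_k=\Pi_k^1$ and $\Pi_k^0=\lim_{\delta\downarrow0}\Pi_k^\delta$. The packing measure $\mathcal P^k(A)$ is the infimum of $\sum_j\Pi^0_k(A_j)$ over countable covers of $A$. We use three facts.

- (F1) $\mathcal P^k$ is a Borel measure, and $\lambda^k\le C\mathcal P^k\le C\Pi_k$. On $\mathbb R^k$ it is a multiple of Lebesgue measure, and Lipschitz maps preserve its null sets (Mattila, 1995, Chapters 5–6).
- (F2) If $A$ is compact and $\Pi_k^0(A)<\infty$, then $\Pi_k^0(A)=\mathcal P^k(A)$ (Feng, Hua and Wen, 1999).
- (F3) A subset of an $L$-Lipschitz image of $[0,1]^k$ has $\Pi_k\le C(1+L)^k$. Indeed, a packing pulls back to disjoint balls of radii $r_i/(1+L)$ in $[-1,2]^k$.

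A *gauge* is a continuous, positively homogeneous function $N\ge0$ whose zero set is a $k$-dimensional subspace $T$, with $N(v+t)=N(v)$ for $t\in T$. It is *Euclidean* if $N(v)=\operatorname{dist}(v,T)$. For a subspace $V\supseteq T$ of dimension $\ell$, put
$$w_V(N)=\lambda^{\ell-k}\{v\in V\cap T^\perp:N(v)\le1\}.$$
We omit $V$ when it is the whole space.

A continuous function $\rho\ge0$ on an open set $O$, with zero set $S$, is called *$k$-regular* if the following hold.

- (R1) For each compact $B\subset O$ there are $C,\varepsilon_0>0$ such that $\operatorname{dist}(y,S)\le C\rho(y)$ whenever $y\in B$ and $\rho(y)\le\varepsilon_0$.
- (R2) $\Pi_k(S\cap B)<\infty$ for each compact $B\subset O$.
- (R3) At $\mathcal P^k$-almost every $z\in S$ there is a gauge $N_z$ with $\rho(z+v)=N_z(v)+o(\|v\|)$.

If $h$ is differentiable at $z\in\mathcal M$ with rank $m$, then $\|h\|$ has gauge $\|\nabla h(z)v\|$ there. Its weight $w$ is $\det(\nabla h\nabla h^\top)^{-1/2}$ times the volume of the unit ball of $\mathbb R^m$.

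The generalized Jacobian of a locally Lipschitz map at a point is the convex hull of the limits of nearby Jacobians. It is upper semicontinuous (Clarke, 1983, Section 2.6). Call $h$ *$(s,K)$-conditioned* on a set if every matrix in its generalized Jacobians there has all $m$ singular values in $[s,Ks]$. The level sets of such a map cannot be thin, however fast its gradient oscillates.

**Lemma 1.** *Let $h$ be $(s,K)$-conditioned on $B(z,t)\subset\mathbb R^d$, and let $k=d-m$.*

*i) If $\|h(z)\|\le st/4$, then $\operatorname{dist}(z,\mathcal M)\le2\|h(z)\|/s$.*

*ii) If $h(z)=0$, then $\lambda^k(\mathcal M\cap B(z,t))\ge c_d(t/K)^k$.*

The proof is in Appendix A.

*Remark 1.* Suppose that all generalized Jacobians along $\mathcal M$ have rank $m$. Part i) gives (R1). Part ii) bounds $\Pi_k(\mathcal M\cap B)$ by a multiple of $\lambda^k(\mathcal M\cap B')$ for any neighborhood $B'$ of $B$. It also bounds $\mathcal P^k$ locally on $\mathcal M$ by a multiple of $\lambda^k$. Hence $\|h\|$ is $k$-regular if $\lambda^k$ is locally finite on $\mathcal M$ and $h$ is differentiable at $\lambda^k$-almost every point of $\mathcal M$. Every $C^1$ submersion qualifies.

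## 3. Limits Without Tightness

### 3.1 A Single Constraint

**Assumption 1.** Suppose that

i) $\|h\|$ is $k$-regular on $\mathcal X$, where $0\le k<d$;

ii) $a$ is continuous, $Z_\varepsilon<\infty$ for small $\varepsilon>0$, and $Z_0:=\int_{\mathcal M}a(x)w(N_x)\lambda^k(dx)$ lies in $(0,\infty]$.

**Theorem 1.** *Let Assumption 1 hold.*

*(a) For every continuous $f$ with compact support in $\mathcal X$,*
$$\varepsilon^{k-d}\int_{\mathcal M^\varepsilon}fa\,dx\to\int_{\mathcal M}fa\,w\,d\lambda^k.\tag{3}$$
*The family $\{P_\varepsilon\}$ is tight if and only if $\varepsilon^{k-d}Z_\varepsilon\to Z_0<\infty$. In that case it converges weakly to the law on $\mathcal M$ with $\lambda^k$-density $aw/Z_0$.*

*(b) Let $m=d-k$. Suppose that there are constants $K,\varepsilon_0$ and positive Borel functions $r\le1$ and $s$ on $\mathcal M^{\varepsilon_0}$ with the following properties. Each ball $B(x,r(x))$ lies in $\mathcal X$. On this ball $h$ is $(s(x),K)$-conditioned and $a(x)/K\le a\le Ka(x)$. Finally,*
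$$\int_{\mathcal M^{\varepsilon_0}}a\,(rs)^{-m}\,dx<\infty.\tag{4}$$
*Then $\{P_\varepsilon\}$ is tight if and only if $Z_0<\infty$.*

The proof is in Appendix C.

*Remark 2.* By Remark 1, part (a) contains Theorem 1 of LHM. It also allows $h$ to have a kink along $\mathcal M$. When $\|h\|$ is the distance to $\mathcal M$, (3) is a form of the classical identity between Minkowski content and Hausdorff measure (Ambrosio, Fusco and Pallara, 2000, Theorem 2.104).

*Remark 3.* Let $a$ be a Gaussian or Student density on $\mathbb R^d$. Let $h$ be $(s,K)$-conditioned on $\mathbb R^d$ and differentiable at $\lambda^k$-almost every point of $\mathcal M$. Take $r(x)=(1+\|x\|)^{-1}$ in part (b). Then *$P_\varepsilon$ converges to (1) whenever the denominator of (1) is finite*. No modulus of continuity of $\nabla h$ is involved.

**Example 1.** A finite denominator alone is not enough. Let $a$ be standard Gaussian on $\mathbb R^2$, and let $h(x)=\gamma\arctan(x_2/\gamma)$ with $\gamma=e^{-x_1^2}$. This is a smooth submersion with bounded gradient, and $\|\nabla h\|=1$ on $\mathcal M=\{x_2=0\}$. For $\varepsilon=(\pi/2)e^{-R^2}$, the set $\mathcal M^\varepsilon$ contains $\{|x_1|\ge R\}$. Hence $Z_\varepsilon/\varepsilon\to\infty$, and tightness fails.

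### 3.2 Constraints Indexed by the Data

Now let $\mathcal X$ be any Polish space with a $\sigma$-finite Borel measure $\mu$. Let $\mathcal Y\subseteq\mathbb R^n$ be open, and let $\rho\ge0$ be a Borel function on $\mathcal X\times\mathcal Y$. Let $P^y_\varepsilon$ be the normalized restriction of $\mu$ to $\mathcal M_y^\varepsilon=\{x:\rho(x,y)\le\varepsilon\}$. Our conditions concern the sets
$$S_x=\{y\in\mathcal Y:\rho(x,y)=0\}$$
of data that are compatible with a given draw $x$.

**Assumption 2.** For some $0\le k<n$, suppose that

i) $\rho(x,\cdot)$ is $k$-regular on $\mathcal Y$ for $\mu$-almost every $x$, with constants in (R1) that do not depend on $x$;

ii) $\int\Pi_k(S_x\cap B)\,\mu(dx)<\infty$ for every compact $B\subset\mathcal Y$.

Write $N_{x,y}$ for the gauge of $\rho(x,\cdot)$ at $y\in S_x$. Disintegrate
$$\Lambda(dx,dy):=\mu(dx)\,\lambda^k|_{S_x}(dy)=\nu(dy)\,Q_y(dx).\tag{5}$$
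The marginal $\nu$ is locally finite by (F1), and $Q_y$ is a probability measure on $\mathcal M^0_y$.

Call $y$ *flat*, with tangent space $V$ of dimension $\ell$, if the images of $\varepsilon^{-\ell}\nu$ under $z\mapsto(y-z)/\varepsilon$ converge vaguely to $c(y)\lambda^\ell|_V$ for some $c(y)\in(0,\infty)$. If $\nu$ has a Lebesgue density, then $\nu$-almost every point is flat with $V=\mathbb R^n$. Almost every point is also flat when $\nu$ is a countable sum of absolutely continuous measures on $C^1$ submanifolds of any dimensions, as with data that mix discrete and continuous coordinates.

A *test function* is a bounded Borel function $f(x,y)$ such that, for $\mu$-almost every $x$, $f(x,\cdot)$ is continuous at $\lambda^k$-almost every point of $S_x$. Every bounded Borel function of $x$ alone qualifies.

**Theorem 2.** *Let Assumption 2 hold and let $f$ be a test function. The following statements hold for $\nu$-almost every $y$.*

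*(a) If $y$ is flat, then*
$$\varepsilon^{k-\ell}\int_{\mathcal M_y^\varepsilon}f(x,y)\,\mu(dx)\to c(y)\int f(x,y)\,w_V(N_{x,y})\,Q_y(dx).\tag{6}$$
*Moreover, $P_\varepsilon^y$ converges weakly to the probability measure proportional to $w_V(N_{x,y})Q_y(dx)$.*

*(b) If the gauges are Euclidean, then whether or not $y$ is flat, for small $\varepsilon_0$,*
$$\lim_{\delta\downarrow0}\frac1{\log(1/\delta)}\int_\delta^{\varepsilon_0}\left|\int f(\cdot,y)\,dP^y_\varepsilon-\int f(\cdot,y)\,dQ_y\right|\frac{d\varepsilon}\varepsilon=0.\tag{7}$$

For smooth constraints, the limit is the one found by LHM.

**Corollary 1.** *Let $\mathcal X\subseteq\mathbb R^d$ be open, and let $a:\mathcal X\to[0,\infty)$ be Borel. Let $h:\mathcal X\times\mathcal Y\to\mathbb R^m$ be $C^1$, with $\nabla_xh$ of rank $m$ and all $m$ singular values of $\nabla_yh$ in $[1/K,K]$. Let $Z(y)$ be the denominator of (1) for $h(\cdot,y)$, and suppose that $Z$ is locally integrable.*

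*Then $P_\varepsilon^y$ converges weakly to (1) for almost every $y$ with $Z(y)>0$. If $a$ is continuous, this holds at every $y$ where $Z$ is finite, positive and continuous.*

Both results are proved in Appendix D.

*Remark 4.* In stochastic geometry, $Q_y$ is the Palm distribution of the random set $S_x$. For $f=1$ and $\ell=n$, (6) recovers the mean density of that set from its hitting probabilities. Ambrosio, Capasso and Villa (2009) proved this after integration in $y$ and raised the pointwise question. Villa (2014) answered it for germ-grain models under continuity and boundedness conditions on the intensity. Theorem 2 gives the almost everywhere statement without such conditions.

### 3.3 Bayesian and Fiducial Limits

For ABC, each $S_x$ has at most one point and $k=0$. Assumption 2 is then automatic for a proper prior, and the conclusion is known from Pfanzagl (1979). Example 1, with constraint $h(x)-y$ at $y=0$, shows that the exceptional null set cannot be omitted.

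For GFI, let $1\le q<n$, let $\mu$ be the law of $U$, and allow any norm in (2). Then $S_u$ is the part of the closure of $G(u,\Theta)$ that lies in $\mathcal Y$. Let $\hat\theta(y,u)$ satisfy $\|G(u,\hat\theta)-y\|\le2\rho(u,y)$ whenever this is attainable; an exact minimizer is one choice. We take $G$, $\rho$ and $\hat\theta$ to be Borel. Conditions on $G(u,\cdot)$ are imposed for $\mu$-almost every $u$.

**Assumption 3.** Suppose that

i) $G(u,\cdot)$ is one-to-one on $\{\theta:G(u,\theta)\in\mathcal Y\}$, and is a $C^1$ embedding on an open subset $\Theta_u$ of full measure in that set;

ii) $G(u,\Theta_u)$ is relatively open in $S_u$, and the rest of $S_u$ is $\mathcal P^q$-null;

iii) $E\,\Pi_q(S_U\cap B)<\infty$ for every compact $B\subset\mathcal Y$.

For an $n\times q$ matrix $A$ of full rank, let $D(A)$ be $\det(A^\top A)^{1/2}$ times the $(n-q)$-volume of the orthogonal projection of the unit ball of the norm onto $(\operatorname{range}A)^\perp$.

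**Proposition 1.** *Let Assumption 3 hold. Then Theorem 2 applies with $k=q$, and $F(u,\hat\theta(y,u))$ is a test function for every bounded continuous $F$.*

*Suppose also that $Y$ has a density $p(y\mid\theta)$, and put*
$$\psi(\theta;y)=p(y\mid\theta)\,E\big[D(\nabla_\theta G(U,\theta))\,\big|\,G(U,\theta)=y\big].\tag{8}$$
*For almost every $y\in\mathcal Y$ with $\int p(y\mid\theta)d\theta>0$, we have $0<\int\psi(\theta;y)d\theta<\infty$. For almost every such $y$, the law of $(U,\hat\theta(y,U))$ given $\rho(U,y)\le\varepsilon$ converges weakly, and the $\theta$-marginal of the limit has density proportional to (8).*

For the Euclidean norm and smooth $G$, (8) is the marginal density in Proposition 2 of LHM. When $y$ and $\theta$ determine $U$, it is the formula of Hannig et al. (2016).

**Proposition 2.** *Assumption 3 holds in each of the following cases, with $\mathcal Y=\mathbb R^n$ in the last two.*

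*i) $G(u,\cdot)$ is a $C^2$ immersion, and for each $y\in\mathcal Y$ the Euclidean distance $\|G(u,\theta)-y\|$ has exactly one minimizer.*

*ii) $G(u,\theta)=\Gamma(\xi(u),\theta)$ is one-to-one in $\theta$, where $\xi$ is a Borel map into a Euclidean space, and $\Gamma$ and $\Theta$ are definable in an o-minimal structure on the real field.*

*iii) $\Theta$ is connected, $G(u,\cdot)$ is a $C^2$ embedding with closed image, and the mean curvature vector $\kappa$ of the image satisfies*
$$E\int_{S_U\cap B}\big(1+\|\kappa\|^{q-1}\big)\,d\lambda^q<\infty\quad\text{for every ball }B.\tag{9}$$

Both propositions are proved in Appendix E.

*Remark 5.* Case i) follows from Assumption 2 of LHM when that assumption is imposed for all $y\in\mathcal Y$. Case ii) includes every one-to-one model built from finitely many arithmetic operations, exponentials, logarithms and comparisons. Neither case restricts the law of $U$.

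#### Question 1: Is a Proper Fiducial Density Enough?

For $q=1$, condition (9) says only that the normalizing constant of (8) is locally integrable. Within case iii), nothing more is then needed. For $q\ge2$ the answer is negative, and the exponent in (9) cannot be lowered.

**Example 2.** Let $2\le q<n$, and regard $\mathbb R^q\subset\mathbb R^{q+1}\subseteq\mathbb R^n$. Divide $[0,1]^q$ into $4^{jq}$ equal cubes. At the center of each, replace a small disc by a finger in $\mathbb R^{q+1}$: a cylinder of height 1 and radius $r_j$, capped and joined to the plane by $r_j$-scaled copies of fixed smooth pieces. The resulting surface is the image of a smooth proper embedding $g_j$ of $\mathbb R^q$ that is the inclusion outside the discs.

Each finger has area $O(r_j^{q-1})$ and curvature $O(1/r_j)$. Choose $r_j$ so small that $4^{jq}r_j^{1/j}\le1$. For each $0\le\alpha<q-1$, the integral of $1+\|\kappa\|^\alpha$ over all the fingers is then bounded in $j$.

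Let $U=(J,W)$, where $P\{J=j\}=2^{-j}$ and $W$ is an independent standard Gaussian vector. Put $G(U,\theta)=g_J(\theta)+W$. Then (9) holds with every exponent below $q-1$. The density (8) is positive everywhere, and its integral is finite and continuous in $y$.

Fix any $y$ and let $\varepsilon_j=2\sqrt q\,4^{-j}$. The $\varepsilon_j$-neighborhood of the $j$th surface contains the $(\varepsilon_j/2)$-neighborhood of $[0,1]^{q+1}$. Therefore
$$P\{\rho(U,y)\le\varepsilon_j\}\ge c\,2^{-j}\varepsilon_j^{n-q-1}=c'\,2^j\varepsilon_j^{n-q}.$$
Acceptance with $J$ below a fixed bound has probability $O(\varepsilon_j^{n-q})$. So does acceptance with $\hat\theta\notin[0,1]^q$. Thus for *every* $y$ tightness fails, and the law of $\hat\theta$ does not converge to (8).

#### Question 2: Is the Averaging in (7) Needed?

It is, even for Euclidean distances to $C^1$ curves. The direct analogue of Pfanzagl's theorem is therefore false for GFI.

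**Example 3.** Let $\varepsilon_j=10^{-10^j}$, and let $\beta$ be a smooth function supported in $[0,1]$ with range $[-1,1]$. Let $g_j$ have period $\varepsilon_j^5$ and equal $\varepsilon_j^7\beta(\theta/\varepsilon_j^6)$ on $[0,\varepsilon_j^5]$. Then $g=\sum_jg_j$ is $C^1$ and Lipschitz. For independent fair bits $U=(b,\omega_1,\omega_2,\dots)$, put
$$G(U,\theta)=\Big(\theta,\ \sum_j\omega_j\varepsilon_j+b\,g(\theta)\Big).$$
Assumption 3 holds by (F3).

Take $y=(\theta,\sum_j\omega_j'\varepsilon_j)$ with $\omega'_j\in\{0,1\}$, where $\theta$ is farther than $\varepsilon_j^6$ from the support of $g_j$ for every $j$. Such points form a set of positive $\nu$-measure. Within distance $\varepsilon_j$ of $\theta$ we have $g=g_j+O(\varepsilon_j^{10})$. There are three cases.

- If $\omega$ and $\omega'$ agree through index $j$, then $\rho=O(\varepsilon_j^{10})$.
- If they first differ before $j$, then $\rho>\varepsilon_j$.
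- If they first differ at $j$, then $\rho=\varepsilon_j-b\,\varepsilon_j^7+O(\varepsilon_j^9)$.

For large $j$, $P_\varepsilon^y\{b=1\}$ is therefore $1/2$ at $\varepsilon=\varepsilon_j/2$ and $2/3$ at $\varepsilon=\varepsilon_j-\varepsilon_j^7/2$.

## 4. Example: GFI for Linear Mixed-Effects Models

Consider $Y=X\beta+\sum_l\sigma_lW_lU_l$, with known matrices $X$ and $W_l$ and positive scales $\sigma_l$. Then $G(u,\theta)=A(u)\theta$, where $\theta=(\beta,\sigma)$ and $A(u)=(X:W_1u_1:W_2u_2:\cdots)$. Suppose that $q<n$, that $A(U)$ has full column rank almost surely, and that $Y$ has a density.

Case ii) of Proposition 2 applies. For almost every data set with positive integrated likelihood, the GFD exists, is proper, and has density proportional to
$$p(y\mid\theta)\,E[D(A(U))\mid A(U)\theta=y].$$
Proposition 3 of LHM obtains tightness at a given $y$ for independent spherical components. The present statement excludes a null set of data, but allows dependent, skewed and heavy-tailed components and any norm.

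## 5. Concluding Remarks

Tightness can be derived from the geometry of the constraint. For a single constraint, first-order bounds prevent the level set from being thin, and integrability of (1) is then the exact criterion. For almost all data, only the sets $S_x$ matter, and no regularity in $x$ is needed.

One question is left open. Example 3 uses curves of unbounded curvature. We do not know whether (7) can be strengthened to ordinary convergence for every singular $\nu$ when $\rho$ is the Euclidean distance to surfaces of uniformly bounded curvature.

## Appendix A. Proof of Lemma 1

The proof of ii) uses the deformation idea of Federer and Fleming (1960), in the spirit of the linking inequalities of Gromov (1983).

Rescale so that $s=t=1$. Then $h$ is $K$-Lipschitz on the ball. Its mollifications $h_j$ converge uniformly on $B(z,3/4)$. Generalized Jacobians are convex and upper semicontinuous, so by compactness the least singular value of $\nabla h_j$ is at least $1/2$ there for large $j$.

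For $e\in\mathbb R^m$ with $\|e\|\le1/4$, solve $\dot x=\nabla h_j(x)^+e$ with $x(0)=z$, where $+$ denotes the pseudoinverse. The map $\Sigma_j(e)=x(1)$ is smooth, and
$$\|\Sigma_j(e)-z\|\le2\|e\|,\qquad h_j(\Sigma_j(e))=h_j(z)+e.$$
Taking $e=-h(z)$ and a limit point as $j\to\infty$ proves i).

For ii), fix $\Sigma=\Sigma_j$ with $\|h(\Sigma(e))-e\|\le1/8$ for all $e$. Let $\Sigma'$ be continuous and uniformly within $1/(8K)$ of $\Sigma$. Then $e\mapsto e-h(\Sigma'(e))$ maps $B(0,1/4)$ into itself. By Brouwer's theorem, the image of $\Sigma'$ meets $\mathcal M'=\mathcal M\cap B(z,1)$.

Let $l=1/(8K\sqrt d)$, and consider the cubical grid with vertices $b+l\mathbb Z^d$. A compact Lipschitz image of an $m$-ball misses an interior point of every face of dimension greater than $m$. Project radially from such points, successively in the faces of dimensions $d,d-1,\dots,m+1$. The map remains Lipschitz, and no point leaves its closed cube. This produces a map $\Sigma'$ as above with values in the $m$-skeleton.

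Hence for every $b\in[0,l)^d$, some point of $\mathcal M'$ agrees with $b$ modulo $l$ in $k$ coordinates. For a fixed choice of $k$ coordinates, the proportion of such $b$ is at most $\lambda^k(\mathcal M')/l^k$. Therefore $\binom dk\lambda^k(\mathcal M')\ge l^k$. ∎

## Appendix B. An Approximation Lemma

Let $\rho$ be $k$-regular on $O$, with zero set $S$. Fix compact sets $B\subset\operatorname{int}B'\subset B'\subset O$ and put $L=S\cap B'$. Let $C_0$ be the constant in (R1) for a compact neighborhood of $B'$.

Where (R3) holds, points $z'\in S$ satisfy $\operatorname{dist}(z'-z,T_z)=o(\|z'-z\|)$. This has two consequences.

First, (R1) gives $N_z(v)\ge\operatorname{dist}(v,T_z)/C_0$ for such $z\in L$. The gauges that satisfy this bound form a Polish space $\mathcal N$ under locally uniform convergence. The orthogonal projection $\pi_T$ depends continuously on $N\in\mathcal N$.

Second, sort these points by the approximate position of $T_z$ and by the radius below which the displayed distance is at most $\|z'-z\|/4$, and cut each class into pieces of small diameter. This gives countably many sets, on each of which some projection to a $k$-plane is bi-Lipschitz. So $S$ is rectifiable, and by (F1) its $\lambda^k$-null subsets are $\mathcal P^k$-null.

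A *kernel* is a bounded continuous function $\varphi(N,v)$ that vanishes for $\|v\|>R$, for some $R\ge1$. Let $f$ be bounded, Borel, and continuous at $\lambda^k$-almost every point of $S$. Put
$$I(y,\varepsilon)=\varepsilon^{-k}\int_Lf(z)\,\varphi\Big(N_z,\frac{y-z}\varepsilon\Big)\lambda^k(dz).$$
At almost every $z\in S\cap\operatorname{int}B'$, the blow-ups of $\lambda^k|_S$ converge to $\lambda^k|_{T_z}$ (Ambrosio, Fusco and Pallara, 2000, Theorem 2.83), and $z'\mapsto N_{z'}$ is approximately continuous. At almost every such point, uniformly for bounded $v$,
$$I(z+\varepsilon v,\varepsilon)\to f(z)\int_{T_z}\varphi(N_z,v-t)\,\lambda^k(dt).\tag{10}$$

Fix a continuous $\zeta$, positive on $[0,1)$ and zero beyond, such that $\zeta(\|\cdot\|)$ has integral one on $\mathbb R^k$. We use two kinds of kernel, each with an error:
$$\varphi=\chi(N(v))\,\zeta(\|\pi_Tv\|),\qquad e(y,\varepsilon)=\big|f(y)\chi(\rho(y)/\varepsilon)-I(y,\varepsilon)\big|,\tag{11}$$
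$$\varphi=\eta(N)\,\{g(v+\pi_Tb)-g(v)\},\qquad e(y,\varepsilon)=|I(y,\varepsilon)|.\tag{12}$$
Here $\chi$ and $g$ are continuous with compact support, $\eta$ is bounded and continuous, and $b$ is a vector. After enlarging $R$, both errors have the following properties for $y\in B$ and small $\varepsilon$.

- (E1) $e(y,\varepsilon)=0$ unless $L$ meets $B(y,R\varepsilon)$. Always $\varepsilon^ke(y,\varepsilon)\le C\{\varepsilon^k+\lambda^k(L\cap B(y,R\varepsilon))\}$.
- (E2) For $\mathcal P^k$-almost every $z\in L$, $\sup\{e(y,\varepsilon):y\in B,\ \varepsilon\le\delta,\ \|y-z\|<3R\varepsilon\}\to0$ as $\delta\downarrow0$.

Property (E1) follows from (R1). Property (E2) follows from (R3) and (10), because the integral in (10) equals $\chi(N_z(v))$ for (11) and vanishes for (12).

**Lemma 2.** *Let $\beta(\delta)$ be the supremum of $\sum_i\varepsilon_i^ke(y_i,\varepsilon_i)$ over finite families with $y_i\in B$, $\varepsilon_i\le\delta$ and disjoint balls $B(y_i,2R\varepsilon_i)$. Then $\beta(\delta)\le C\,\Pi_k(L)$ for small $\delta$, and $\beta(\delta)\to0$ as $\delta\downarrow0$.*

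*Proof.* Discard the terms with $e=0$, and choose $z_i\in L\cap B(y_i,R\varepsilon_i)$. The balls $B(z_i,\varepsilon_i)$ are disjoint, so (E1) and (F1) give the bound.

Let $\gamma>0$. The supremum in (E2) is lower semicontinuous in $z$. By Egorov's theorem, (E2) holds uniformly on a compact set $L'\subseteq L$ with $\mathcal P^k(L\setminus L')\le\gamma$. The terms for which $B(y_i,2R\varepsilon_i)$ meets $L'$ contribute $o(1)\Pi_k(L)$.

For the other terms, the balls $B(z_i,\varepsilon_i)$ lie at positive distance from $L'$. Together with any sufficiently fine packing of $L'$, they form a packing of $L$. Summing over these terms and using (F2),
$$\sum_i\varepsilon_i^k\le\Pi^\delta_k(L)-\Pi^0_k(L')\le\gamma+o(1).$$
Also $\sum_i\lambda^k(L\cap B(y_i,R\varepsilon_i))\le\lambda^k(L\setminus L')\le C\gamma$. By (E1), $\limsup_{\delta\downarrow0}\beta(\delta)\le C\gamma$. ∎

## Appendix C. Proof of Theorem 1

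### C.1 Local Convergence

We may assume $f\ge0$. Apply Lemma 2 to (11), with $fa$ in place of $f$ and with $B$ a neighborhood of its support. Averaging over translates of the lattice $5R\varepsilon\mathbb Z^d$ gives
$$\int e(x,\varepsilon)\,dx\le(5R\varepsilon)^d\varepsilon^{-k}\beta(\varepsilon)=o(\varepsilon^{d-k}).$$
By Fubini's theorem and the homogeneity of gauges,
$$\int I(x,\varepsilon)\,dx=\varepsilon^{d-k}\int_{\mathcal M}fa\,w\,d\lambda^k\int_0^\infty\chi(t)\,d(t^{d-k}).$$
Approximating the indicator of $[0,1]$ from above and below by $\chi$ proves (3).

It follows that $\liminf\varepsilon^{k-d}Z_\varepsilon\ge Z_0$. Suppose that $\{P_\varepsilon\}$ is tight. For $\gamma\in(0,1)$, choose a compactly supported continuous $f$ with $0\le f\le1$ and $\liminf\int f\,dP_\varepsilon\ge1-\gamma$. Then
$$\limsup\varepsilon^{k-d}Z_\varepsilon\le(1-\gamma)^{-1}\int_{\mathcal M}fa\,w\,d\lambda^k.$$
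Hence $Z_0<\infty$ and $\varepsilon^{k-d}Z_\varepsilon\to Z_0$. Conversely, these two facts and (3) give vague convergence to a probability measure. This implies weak convergence and tightness.

### C.2 The Tail Bound

Assume the conditions of (b) and $Z_0<\infty$. By (4), the part of $\mathcal M^\varepsilon$ where $rs<16\varepsilon$ has mass $o(\varepsilon^m)$.

At any other $x\in\mathcal M^\varepsilon$, put $t_x=\varepsilon/s(x)\le r(x)/16$. Lemma 1 gives a point of $\mathcal M$ within distance $2t_x$ of $x$, and then $\lambda^k(\mathcal M\cap B(x,3t_x))\ge ct_x^k$. On this set $w\ge cs(x)^{-m}$, because the gauges are at most $Ks(x)\|v\|$. Consequently
$$\int_{B(x,15t_x)}a\le Ca(x)t_x^d\le C\varepsilon^m\int_{\mathcal M\cap B(x,3t_x)}a\,w\,d\lambda^k,\tag{13}$$
where $C$ depends only on $d$ and $K$.

Let $L_0\subset\mathcal M$ be compact, and let $L_1\subset\mathcal X$ be a compact neighborhood of it. The singular values are bounded below on $L_0$. So if $B(x,3t_x)$ meets $L_0$, then $s(x)$ is bounded below and $t_x=O(\varepsilon)$. For small $\varepsilon$ this forces $x\in L_1$.

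Apply the $5r$-covering lemma to the balls $B(x,3t_x)$ with $x\notin L_1$, and sum (13). This gives
$$\limsup_{\varepsilon\downarrow0}\varepsilon^{-m}\int_{\mathcal M^\varepsilon\setminus L_1}a\le C\int_{\mathcal M\setminus L_0}a\,w\,d\lambda^k.$$
The right side can be made arbitrarily small. Since $\liminf\varepsilon^{-m}Z_\varepsilon\ge Z_0>0$, tightness follows. The converse is contained in (a). ∎

## Appendix D. Proof of Theorem 2 and Corollary 1

We may assume $0\le f\le1$. Fix $B$ and $B'$ as in Appendix B, restrict $\nu$ to $B'$, and consider $y\in\operatorname{int}B$. A subscript $x$ marks the objects of Appendix B built from $\rho(x,\cdot)$ and $f(x,\cdot)$. Their constants do not depend on $x$.

All these objects are measurable. The map $x\mapsto S_x\cap B'$ is Borel because $\rho$ is continuous in $y$. On the space of compact sets, $\Pi_k$ is lower semicontinuous and $\lambda^k$ is Borel (Mattila and Mauldin, 1997). Gauges are limits of difference quotients. Finally, $\beta_x(\delta)$ is a supremum of a Borel function over a standard Borel parameter space, so it is universally measurable.

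### D.1 The Errors Are Negligible

We claim that for $\nu$-almost every $y$,
$$\varepsilon^k\int e_x(y,\varepsilon)\,\mu(dx)=o\big(\nu(B(y,10R\varepsilon))\big).\tag{14}$$
Let $E$ be the set of $y$ at which the left side exceeds $\gamma\,\nu(B(y,10R\varepsilon))$ for arbitrarily small $\varepsilon$. Given $\delta$, choose such an $\varepsilon\le\delta$ at each point of $E$. The $5r$-covering lemma gives disjoint balls $B(y_i,2R\varepsilon_i)$ whose fivefold enlargements cover $E$. Hence the outer measure of $E$ is at most
$$\sum_i\nu(B(y_i,10R\varepsilon_i))\le\gamma^{-1}\int\beta_x(\delta)\,\mu(dx).$$
This tends to zero by Lemma 2, Assumption 2 ii) and dominated convergence.

### D.2 Blow-ups

We use tangent measures in the sense of Preiss (1987). Fix three countable families:

- functions $\chi\ge0$ that determine vague convergence on $[0,\infty)$;
- functions $g$ that determine Radon measures on $\mathbb R^n$;
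- functions $\eta$ that determine weak convergence of finite measures on $\mathcal N$.

Let $y$ satisfy (14) for all the resulting errors, with $b\in\mathbb Q^n$. Let it also be a $\nu$-Lebesgue point of every function
$$z\mapsto\int f(x,z)\,\eta(N_{x,z})\,Q_z(dx).$$
Impose both conditions for $f$ and for the constant 1. By Besicovitch's differentiation theorem, $\nu$-almost every $y$ qualifies.

Suppose that $\varepsilon_j\to0$ and that the images of $c_j\nu$ under $z\mapsto(y-z)/\varepsilon_j$ converge vaguely to $\tau$. Then for every kernel $\varphi$,
$$c_j\int f(x,z)\,\varphi\Big(N_{x,z},\frac{y-z}{\varepsilon_j}\Big)d\Lambda\to\iint f(x,y)\,\varphi(N_{x,y},v)\,\tau(dv)\,Q_y(dx).\tag{15}$$
For a product of one of the chosen $\eta$ with a continuous compactly supported function of $v$, this is the Lebesgue point property. It extends to all bounded continuous $\eta$ by the choice of that family. It then extends to all kernels, since products determine weak convergence on a product of Polish spaces.

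The left side of (15) equals $c_j\varepsilon_j^k\int I_x(y,\varepsilon_j)\mu(dx)$. Also, $c_j\nu(B(y,10R\varepsilon_j))$ is bounded. So for the kernels (12) with $f=1$, (14) shows that the right side of (15) vanishes. Varying $\eta$, $g$ and $b$, we conclude that
$$\tau\text{ is invariant under translations by }T_{x,y},\text{ for }Q_y\text{-almost every }x.\tag{16}$$
This is akin to the role of the decomposability bundle of Alberti and Marchese (2016).

For the kernels (11), equations (14) and (15) give
$$c_j\varepsilon_j^k\int f(x,y)\,\chi\Big(\frac{\rho(x,y)}{\varepsilon_j}\Big)\mu(dx)\to\iint f(x,y)\,\chi(N_{x,y}(v))\,\zeta(\|\pi_{T_{x,y}}v\|)\,\tau(dv)\,Q_y(dx).\tag{17}$$
By the choice of the family, this holds for every continuous $\chi$ with compact support.

### D.3 Flat Points

Take any $\varepsilon_j\to0$, with $c_j=\varepsilon_j^{-\ell}$ and $\tau=c(y)\lambda^\ell|_V$. By (16), $T_{x,y}\subseteq V$ almost surely. The right side of (17) is
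$$c(y)\int f\,w_V\,dQ_y\int_0^\infty\chi(t)\,d(t^{\ell-k}),$$
where the last factor means $\chi(0)$ if $\ell=k$. Approximating the indicator of $[0,1]$ gives (6).

The weight $w_V$ is positive and bounded, so we may divide by (6) for $f=1$. Weak convergence follows by letting $f$ range over a countable convergence-determining family on $\mathcal X$.

### D.4 General Points

Suppose that the gauges are Euclidean. Let $V$ be the largest subspace under whose translations $\tau$ is invariant. Then $\tau$ is the product of Lebesgue measure on $V$ and a measure on $V^\perp$. It is therefore invariant under the orthogonal group of $V$, which acts transitively on the $k$-planes in $V$.

For a $k$-plane $T\subseteq V$, let $\sigma$ be the image of $\zeta(\|\pi_Tv\|)\tau(dv)$ under $v\mapsto\operatorname{dist}(v,T)$. By the preceding paragraph, $\sigma$ does not depend on $T$. By (16) and (17), the image of $c_j\varepsilon_j^kf\mu$ under $\rho/\varepsilon_j$ converges vaguely to $(\int f\,dQ_y)\,\sigma$. If $\tau(B(0,1/2))>0$, then $\sigma[0,1]>0$. Dividing by the case $f=1$ gives
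$$\int f\,dP^y_{t\varepsilon_j}\to\int f\,dQ_y\quad\text{for all but countably many }t\in[1,2].\tag{18}$$

It remains to show that most scales admit such a blow-up. For $i\in\mathbb Z$, put $m_i=\nu(B(y,2^{-i}))$ and $\alpha_i=\log(m_{i-1}/m_i)\ge0$. For $\nu$-almost every $y$ we have $\liminf_{i\to\infty}2^{ni}m_i>0$. Hence $\sum_{i\le I}\alpha_i\le nI+O(1)$.

Call $i$ *$K$-good* if $\alpha_{i-l}+\dots+\alpha_i\le K(l+1)$ for all $l\ge0$. By the one-sided maximal inequality on $\mathbb Z$, at most $(nI+O(1))/K$ indices in $[1,I]$ fail to be $K$-good.

At $K$-good indices, take $\varepsilon=2^{1-i}$ and $c=1/m_i$. The blow-ups are locally uniformly bounded and give mass one to $B(0,1/2)$. Every sequence of such indices tending to infinity therefore has a subsequence along which (18) holds. By bounded convergence, the part of the integral in (7) over $[2^{1-i},2^{2-i}]$ tends to zero along $K$-good indices. The upper limit in (7) is thus $O(1/K)$, and $K$ is arbitrary. ∎

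### D.5 Proof of Corollary 1

Take $\mu=a\,dx$ and $k=n-m$. Write $J_x$ and $J_y$ for $\det(\nabla h\nabla h^\top)^{1/2}$ computed in the respective variables. Apply the co-area formula to the two projections of the manifold $\{h=0\}$. It gives
$$a(x)\,dx\ J_y^{-1}\lambda^k|_{S_x}(dy)=dy\ a(x)J_x^{-1}\lambda^{d-m}|_{\mathcal M_y^0}(dx).\tag{19}$$
Since $J_y$ is bounded above and below, $\nu$ has a density comparable to $Z$. Lemma 1 and Remark 1, applied in the variable $y$, now give Assumption 2. The weight $w$ is a constant multiple of $J_y^{-1}$, so (19) identifies the limit in Theorem 2(a) with (1).

Now let $a$ be continuous. For a compactly supported continuous $f$ with $0\le f\le1$, let $Z_f$ be the denominator of (1) with $fa$ in place of $a$. It is continuous in $y$ by the implicit function theorem. For small $\varepsilon$ and $x\in\mathcal M_y^\varepsilon$, Lemma 1 gives $\lambda^k(S_x\cap B(y,3K\varepsilon))\ge c\varepsilon^k$. Hence by (19),
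$$\varepsilon^{-m}\int_{\mathcal M_y^\varepsilon}(1-f)a\le C\varepsilon^{-n}\int_{B(y,3K\varepsilon)}(Z-Z_f).$$
At a point where $Z$ is finite and continuous, the right side tends to $C'\{Z(y)-Z_f(y)\}$. This is arbitrarily small for suitable $f$. If $Z(y)>0$, tightness follows, and Theorem 1(a) applies. ∎

## Appendix E. Proof of Propositions 1 and 2

### E.1 Proof of Proposition 1

Equivalence of norms gives (R1) uniformly in $u$. Near $z=G(u,\theta)$ with $\theta\in\Theta_u$, the set $S_u$ is a $C^1$ manifold with tangent space $T=\operatorname{range}\nabla_\theta G$. So (R3) holds with $N(v)=\min_{t\in T}\|v-t\|$, and Assumption 2 follows. The weight $w$ is the projected volume in the definition of $D$, and it is bounded above and below.

As $y\to z$ we have $G(u,\hat\theta(y,u))\to z$. By Assumption 3 i) and ii), $\hat\theta(y,u)\to\theta$. Thus $F(u,\hat\theta)$ is a test function.

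By the area formula, $w\Lambda$ is the image under $(u,\theta)\mapsto(u,G(u,\theta))$ of the measure $D(\nabla_\theta G)\,\mu(du)\,d\theta$ on $\{G\in\mathcal Y\}$. The inverse map is $(u,y)\mapsto(u,\hat\theta(y,u))$. If $Y$ has a density, the image of $w\Lambda$ under $(u,y)\mapsto(\hat\theta,y)$ is therefore $\psi(\theta;y)\,d\theta\,dy$.

It follows that $\nu$ has a density comparable to $\int\psi\,d\theta$. This integral is finite almost everywhere because $\nu$ is locally finite. Since $D>0$ almost everywhere, it is positive at almost every $y$ with $\int p(y\mid\theta)d\theta>0$. Now apply (6), with $V=\mathbb R^n$, to a countable convergence-determining family of functions $F$. ∎

### E.2 Proof of Proposition 2

*Case i).* Let $A$ be the closure of $G(u,\Theta)$. Existence of minimizers gives $A\cap\mathcal Y\subseteq G(u,\Theta)$, and uniqueness gives injectivity over $\mathcal Y$. Fix a compact $B\subset\mathcal Y$. There is $r\in(0,1)$, depending only on $B$ and $\mathcal Y$, such that $A$ has reach at least $r$ at each of its points $z$ within distance $r$ of $B$. That is, points within distance $r$ of $z$ have a unique nearest point in $A$.

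We use three consequences of Federer (1959, Theorem 4.8).

- The nearest-point map $\xi$ is Lipschitz on $B(z,cr)$ for $z\in A\cap B$, with absolute constants, and it is continuous wherever it is defined.
- The tangent cone $\operatorname{Tan}(A,z)$ is convex, and $\operatorname{dist}(z+tv,A)=o(t)$ for $v$ in it.
- For $z'\in A$, $\operatorname{dist}(z'-z,\operatorname{Tan}(A,z))\le\|z'-z\|^2/(2r)$.

The tangent cone contains $T_z=\operatorname{range}\nabla_\theta G$. If it were larger, it would contain a ball in some $(q+1)$-dimensional subspace. On that ball, $v\mapsto(\xi(z+tv)-z)/t$ converges uniformly to the identity as $t\downarrow0$. By Brouwer's theorem, the projection of $A\cap\mathcal Y$ to that subspace would then have interior. This is impossible for a $C^1$ image of a subset of $\mathbb R^q$. Hence
$$\operatorname{dist}(z'-z,T_z)\le\|z'-z\|^2/(2r).\tag{20}$$

Apply (20) with $z$ the point of a small immersed patch that is nearest to $z'$. It shows that $A$ locally coincides with the patch. This proves Assumption 3 i) and ii).

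Inequality (20) also bounds the second fundamental form by $1/r$. For $z\in A\cap B$ and $z'\in A\cap B(z,cr)$, the image of the segment $[z,z']$ under $\xi$ is a path in $A$ of length at most $C\|z'-z\|$. So $T_{z'}$ is within $C\|z'-z\|/r$ of $T_z$. By (20) again, the projection of $A\cap B(z,cr)$ to $T_z$ is bi-Lipschitz with an absolute constant once $c$ is small. Now (F3) bounds $\Pi_q(S_u\cap B)$ uniformly in $u$.

*Case ii).* By $C^1$ cell decomposition (van den Dries, 1998), there is a closed definable subset of $S_u$, of dimension less than $q$, outside which $S_u$ is a $C^1$ manifold mapped diffeomorphically into $\Theta$ by the inverse of $G(u,\cdot)$. Definable sets of dimension less than $q$ are $\mathcal P^q$-null, and definable bijections preserve dimension. This gives Assumption 3 i) and ii).

The uniform parametrization theorem (Pila and Wilkie, 2006, Section 5) states that each member of a uniformly bounded definable family of sets of dimension at most $q$ is covered by boundedly many images of $(0,1)^q$ under maps with uniformly bounded first derivatives. By (F3), $\Pi_q(S_u\cap B)$ is bounded uniformly in $u$ for each ball $B$.

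*Case iii).* Only Assumption 3 iii) needs proof. Write $S=S_u$. It suffices to show that
$$\int_{S\cap B(z,t)}(1+\|\kappa\|^{q-1})\,d\lambda^q\ge ct^q\qquad(z\in S,\ 0<t\le1),\tag{21}$$
because (21) can be summed over a packing. The set $S$ is connected, closed and noncompact, so it meets every sphere centered at $z$. This proves (21) for $q=1$.

For $q\ge2$ we follow the argument of Topping (2008). The inequality of Michael and Simon (1973) states that
$$\|f\|_{L^{q/(q-1)}(S)}\le C_q\int_S\big(\|\nabla f\|+f\|\kappa\|\big)$$
for nonnegative Lipschitz $f$ with compact support. For $x\in S$, put $V(r)=\lambda^q(S\cap B(x,r))$. Radial cutoffs give, for almost every $r$,
$$V(r)^{(q-1)/q}\le C_q\Big\{V'(r)+\int_{S\cap B(x,r)}\|\kappa\|\Big\}.\tag{22}$$
Fix $\delta>0$ smaller than both $(2qC_q)^{-q}$ and the volume of the unit $q$-ball. Then $V(r)\ge\delta r^q$ for small $r$.

Suppose first that some $x\in S\cap B(z,t/2)$ satisfies $\int_{S\cap B(x,r)}\|\kappa\|^{q-1}\le\gamma r$ for all $r\le t/2$. As long as $V(r)\ge\delta r^q$, Hölder's inequality bounds the integral in (22) by
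$$(\gamma r)^{1/(q-1)}V^{(q-2)/(q-1)}\le(\gamma\delta^{-1/q})^{1/(q-1)}V^{(q-1)/q}.$$
Choose $\gamma$ so that the last coefficient is $1/(2C_q)$. Then $(V^{1/q})'\ge1/(2qC_q)>\delta^{1/q}$. Since $V$ is nondecreasing, the bound $V(r)\ge\delta r^q$ persists up to $r=t/2$, and (21) follows.

Otherwise, each $x\in S\cap B(z,t/2)$ has a radius $r_x\le t/2$ with $\int_{S\cap B(x,r_x)}\|\kappa\|^{q-1}>\gamma r_x$. Choose disjoint such balls whose fivefold enlargements cover $S\cap B(z,t/2)$. The distances from $z$ to points of this set fill $[0,t/2]$, so the chosen radii sum to at least $t/20$. The integral in (21) is then at least $\gamma t/20\ge\gamma t^q/20$. ∎
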